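\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,titlesec}

\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\z}{\zeta}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\cD}{\conj{\D}}
\renewcommand\Re{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\titleformat{\section}{\normalfont\scshape\centering}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection}{0.5em}{}

\begin{document}
\title{\textbf{On model spaces and convergence of Taylor series on the boundary}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove a Carleson--Hunt theorem for the singular measures attached to a model space. If $K^q_\Theta$ embeds into $L^q(\mu)$, then for every $p>q$ the maximal partial sum operator maps $K^p_\Theta$ into $L^p(\mu)$, and Taylor series converge $\mu$-almost everywhere. A test on the norms of the reproducing kernels is already enough for this conclusion, and so we also obtain a description of the Carleson measures of an arbitrary model space up to the endpoint exponent. In particular, for $p>2$ the Taylor series of a function in $K^p_\Theta$ converges almost everywhere with respect to every Clark measure. For $p=2$ this is false. On the Cantor measure, and on every Ahlfors regular measure of dimension between zero and one, the series may diverge almost everywhere even if the boundary function is continuous on the support, and the exact order of growth of the partial sums is $o(\sqrt{\log N})$.
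\end{abstract}

\section{Introduction and main results}

On a prescribed set of Lebesgue measure zero, a function in the Hardy space need not have any boundary values. Functions in a \emph{model space} are better behaved: they have limits almost everywhere with respect to many singular measures. This is not a consequence of smoothness. Limani and Malman showed in \cite{LM} that smooth functions are dense in a model space only under a Beurling--Carleson condition on its inner function, and they pointed out that some model spaces contain no non-zero function with an absolutely convergent Taylor series. Uniformly convergent Taylor series, on the other hand, are always dense \cite{LM2}. In this paper we pass from dense subsets to arbitrary elements of the space, and ask whether their Taylor series converge on the fine sets where their boundary values exist.

Let $\D$ be the unit disk, $\T$ the unit circle and $m$ the normalized Lebesgue measure on $\T$. For the Hardy spaces $H^p$ we refer to \cite{garnett}. Given a non-constant inner function $\Theta$ and $1<p<\infty$, we set
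\[
K^p_\Theta=\{f\in H^p:\ \conj{\Theta}f\in\conj{zH^p}\ \text{on }\T\}.
\]
The space $K_\Theta=K^2_\Theta=H^2\ominus\Theta H^2$ has the reproducing kernel
\[
k_\lambda(z)=\frac{1-\conj{\Theta(\lambda)}\Theta(z)}{1-\conj{\lambda}z}.
\]
For $z\in\cD$, the partial sums of the Taylor series of $f$ and their maximal function are
\[
s_Nf(z)=\sum_{n=0}^N\widehat f(n)z^n,\qquad s_*f(z)=\sup_{N\geq0}|s_Nf(z)|.
\]

The most important singular measures associated with $\Theta$ are the \emph{Clark measures} $\sigma_\alpha$, $\alpha\in\T$, introduced in \cite{clark} and defined by
\begin{equation}\label{clarkdef}
\frac{1-|\Theta(z)|^2}{|\alpha-\Theta(z)|^2}=\int_\T\frac{1-|z|^2}{|\z-z|^2}\,d\sigma_\alpha(\z),\qquad z\in\D.
\end{equation}
Poltoratski proved in \cite{P93} that each $f\in K_\Theta$ has non-tangential limits $\sigma_\alpha$-almost everywhere, and that $s_Nf\to f$ in the norm of $L^2(\sigma_\alpha)$. The non-tangential maximal function was estimated in \cite{P03}. Every singular probability measure $\sigma$ is a Clark measure, and in this way every $g\in L^2(\sigma)$ acquires a canonical Fourier expansion $g=\sum_{n\geq0}c_n\z^n$ with $\sum_n|c_n|^2=\|g\|^2_{L^2(\sigma)}$. The same expansions arise from the Kaczmarz algorithm (see \cite{KM,HW,BHJ}).

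Do these series converge almost everywhere? Since $m$ is the average of the measures $\sigma_\alpha$, Carleson's theorem \cite{carleson} says that $s_Nf$ converges $\sigma_\alpha$-almost everywhere for almost every $\alpha$. The exceptional set depends on $f$, and nothing follows for any one given measure. To our knowledge the question has remained open.

We will answer it in the wider setting of embedding measures. By a theorem of Aleksandrov \cite{A81}, the intersection of $K_\Theta$ with the disk algebra $\A$ is dense in $K^p_\Theta$. A finite positive Borel measure $\mu$ on $\cD$ is called a \emph{Carleson measure for $K^p_\Theta$} if
\[
\|f\|_{L^p(\mu)}\leq C\|f\|_p,\qquad f\in\A\cap K_\Theta.
\]
In that case all functions in $K^p_\Theta$ have non-tangential limits $\mu$-almost everywhere on $\T$, as shown in \cite{A95}. The problem of describing these measures goes back to Cohn \cite{cohn}. Sufficient conditions were given by Volberg and Treil \cite{VT} and by Baranov \cite{baranov}, and Aleksandrov \cite{A99} showed that the class depends on $p$ in general. For $p=2$, Nazarov and Volberg \cite{NV} proved that it is not enough to test the inequality on reproducing kernels, and a description by two-weight testing conditions was found by Lacey, Sawyer, Shen, Uriarte-Tuero and Wick \cite{LSSUW}.

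For an arc $I\subset\T$ with midpoint $\z_I$ and length $|I|=m(I)$, put
\[
z_I=(1-|I|)\z_I,\qquad Q_I=\{r\z:\ \z\in I,\ 1-|I|\leq r\leq1\}.
\]
We allow $I=\T$, in which case $z_I=0$ and $Q_I=\cD$. As usual, $p'=p/(p-1)$. Our first main result is the following.

\begin{thm}\label{main}
Let $\Theta$ be a non-constant inner function, $\mu$ a finite positive Borel measure on $\cD$, and $1\leq q<\infty$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item for every $p\in(q,\infty)$, the operator $s_*$ is bounded from $K^p_\Theta$ to $L^p(\mu)$,
\item for every $p\in(q,\infty)$, $\mu$ is a Carleson measure for $K^p_\Theta$,
\item for every $p\in(q,\infty)$, we have $\sup_I\mu(Q_I)\|k_{z_I}\|_{p'}^p<\infty$.
\end{enumerate}
If $q\geq2$, they are also equivalent to the condition
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item for every $p\in(q,\infty)$, we have $\sup_I|I|^{-1}\mu(Q_I)\big(1-|\Theta(z_I)|\big)^{p-1}<\infty$.
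\end{enumerate}
Conditions (i)--(iii) hold if $q>1$ and $\mu$ is a Carleson measure for $K^q_\Theta$. They imply that the Taylor series of every $f\in K^p_\Theta$, $p>q$, converges $\mu$-almost everywhere.
\end{thm}

Thus every embedding of a model space improves to a maximal inequality of Carleson--Hunt type, at the price of an arbitrarily small increase of the exponent. The theorem also determines, up to its endpoint, the set of all $p\in(1,\infty)$ for which $\mu$ is a Carleson measure for $K^p_\Theta$. In particular, the kernel test for $p=2$, which is insufficient by \cite{NV}, does give the embedding for every $p>2$. For Clark measures we obtain the following.

\begin{cor}\label{clarkcor}
For $2<p<\infty$ there is a constant $C_p$, depending only on $p$, such that
\[
\|s_*f\|_{L^p(\sigma_\alpha)}\leq C_p\|f\|_p,\qquad f\in K^p_\Theta,
\]
for every $\Theta$ and every $\alpha\in\T$. The Taylor series of each such $f$ converges $\sigma_\alpha$-almost everywhere.
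\end{cor}

The corollary applies to all bounded functions in $K_\Theta$. Taking $f=(\Theta-\Theta(0))/z$, we see that the Taylor series of an inner function converges to $\alpha$ at $\sigma_\alpha$-almost every point, for \emph{every} $\alpha\in\T$.

Our second main result shows that the restriction $p>2$ cannot be removed, and that the failure takes place for the most familiar singular measures. A probability measure $\sigma$ on $\T$ with support $E$ is \emph{Ahlfors regular of dimension $d$} if
\begin{equation}\label{regular}
C^{-1}r^d\leq\sigma(B(\z,r))\leq Cr^d,\qquad \z\in E,\quad0<r\leq1,
\end{equation}
where $B(\z,r)$ is the open disk of radius $r$ around $\z$. The Cantor measure is an example.

\begin{thm}\label{diverge}
Let $\sigma$ be Ahlfors regular of dimension $d\in(0,1)$, with support $E$, and let $\Theta$ be the inner function with $\Theta(0)=0$ and $\sigma_1=\sigma$.
\begin{enumerate}[(i)]
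\item For every $f\in K_\Theta$ we have $s_Nf(\z)=o(\sqrt{\log N})$ for $\sigma$-almost every $\z$.
\item For every sequence of positive numbers $w_N=o(\sqrt{\log N})$ there exists $f\in K_\Theta$, whose boundary values agree $\sigma$-almost everywhere with a continuous function on $E$, such that
\[
\limsup_{N\to\infty}\frac{|s_Nf(\z)|}{w_N}=\infty\qquad\text{for $\sigma$-almost every $\z$}.
\]
\end{enumerate}
\end{thm}

So the Fourier expansion of a continuous function on the Cantor set may diverge almost everywhere. The rate in (i) is the one obtained for Lebesgue measure by Kolmogorov, Seliverstov and Plessner (see \cite[Chapter XIII]{zygmund}), forty years before Carleson's theorem. For the measures above it cannot be improved.

The two theorems also give information on the size of the divergence set. It follows from the work of Ahern and Clark \cite{AC} that the Taylor series of every $f\in K_\Theta$ converges at each point where $1-|\Theta(r\z)|=O(1-r)$. The next statement covers the range between that result and Carleson's.

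\begin{cor}\label{dimcor}
Let $1<p<\infty$, $\gamma>0$ and $f\in K^p_\Theta$. The set of points $\z\in\T$ at which $1-|\Theta(r\z)|=O((1-r)^\gamma)$ and the Taylor series of $f$ diverges has Hausdorff dimension at most $\max\{0,1-\gamma(p-1)\}$. For $p=2$ and each $\gamma\in(0,1)$, the bound is attained by some $\Theta$ and $f$.
\end{cor}

The proof of Theorem \ref{main} uses the classical Carleson--Hunt theorem \cite{carleson,hunt} as a tool. We cut $\mu$ into layers on which its density is of size $2^k$. Applied directly to such a layer, the classical theorem loses a factor $2^k$. However, the Taylor coefficients of $f\in K^p_\Theta$ are also Fourier coefficients of $(1-c\conj{\Theta})f$, for any constant $c$, and $\Theta$ has to be nearly constant on any arc where $\mu$ is dense. Choosing a new $c$ on each such arc, we gain more than we lose. The argument is in the spirit of Neugebauer's theorem \cite{neugebauer}, by which a Muckenhoupt condition with slightly stronger exponents implies a two-weight inequality. For Theorem \ref{diverge} we use random sums of eigenvectors of the backward shift. Their phases are aligned by the choice of $N$, an idea which goes back to Kolmogorov's divergent Fourier series (see \cite[Chapter VIII]{zygmund}).

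Two endpoint questions are not settled here. We do not describe the Carleson measures for one fixed exponent $p\neq2$, and we do not characterize the singular measures for which almost everywhere convergence holds in all of $K_\Theta$.

Section \ref{Prel} contains background material. The maximal inequality is proved in Section \ref{SecMax}, and Ahlfors regular measures are studied in Section \ref{SecReg}. The results stated above are deduced in Section \ref{SecProof}.

\section{Preliminaries}\label{Prel}

We write $a\lesssim b$ if $a\leq Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. In this section and the next, the constants depend only on the exponents involved.

\subsection{Two classical estimates.}
Let $P_+$ be the Riesz projection, and let $P[G]$ be the Poisson integral of $G$. For $F\in L^r(\T)$, $1<r<\infty$, define a function on $\T$ by
\[
\mathcal CF=\sup_{n\geq0}|P_+(\conj{\z}^nF)|.
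\]
Since $\z^nP_+(\conj{\z}^nF)$ is a tail of the Fourier series of $P_+F$, the first part of the next proposition follows from the theorems of M.~Riesz and Carleson--Hunt. The second part is Carleson's embedding theorem (see \cite[Chapter I]{garnett}).

\begin{prop}\label{classical}
Let $1<r<\infty$.
\begin{enumerate}[(i)]
\item We have $\|\mathcal CF\|_r\lesssim\|F\|_r$.
\item If $\nu$ is a positive measure on $\D$ with $\nu(Q_I)\leq t|I|$ for all dyadic arcs $I$, then $\|P[G]\|_{L^r(\nu)}\lesssim t^{1/r}\|G\|_r$.
\end{enumerate}
\end{prop}

Dyadic arcs are taken to be half-open, and $\T$ is one of them. We will also use the function $M_sf=(M|f|^s)^{1/s}$, where $M$ is the Hardy--Littlewood maximal operator. Recall that $\|M_sf\|_p\lesssim\|f\|_p$ for $p>s$.

\subsection{Projections and backward shifts.}
The operator $P_\Theta F=P_+F-\Theta P_+(\conj{\Theta}F)$ is a bounded projection of $L^p(\T)$ onto $K^p_\Theta$, with norm bounded in terms of $p$ alone, and
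\begin{equation}\label{proj}
P_\Theta F(\lambda)=\int_\T F\,\conj{k_\lambda}\,dm,\qquad\lambda\in\D.
\end{equation}
For $f\in K^p_\Theta$ and $n\geq0$, let $f_n=P_+(\conj{\z}^nf)$ be the $n$th backward shift of $f$. Then $f_n\in K^p_\Theta$, $\|f_n\|_p\to0$, and
\begin{equation}\label{tail}
s_Nf(z)=f(z)-z^{N+1}f_{N+1}(z),\qquad z\in\D.
\end{equation}
The Fourier coefficients of $\conj{\Theta}f$ with non-negative indices vanish. Therefore
\begin{equation}\label{free}
f_n=P_+\big(\conj{\z}^n(1-c\conj{\Theta})f\big)\qquad\text{for all $n\geq0$ and all $c\in\mathbb C$}.
\end{equation}

\subsection{Clark's operator.}
Let $\sigma$ be a singular probability measure on $\T$, and set
\begin{equation}\label{herglotz}
H(z)=\int_\T\frac{\z+z}{\z-z}\,d\sigma(\z),\qquad\Theta=\frac{H-1}{H+1}.
\end{equation}
This is the inner function with $\Theta(0)=0$ and $\sigma_1=\sigma$. The following facts are due to Clark \cite{clark} and Poltoratski \cite{P93} (see also \cite{CMR}).

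\begin{prop}\label{clarkop}
The formula
\[
Vg(z)=(1-\Theta(z))\int_\T\frac{g(\z)}{1-\conj{\z}z}\,d\sigma(\z)
\]
defines a unitary operator from $L^2(\sigma)$ onto $K_\Theta$. The non-tangential limits of $Vg$ exist and equal $g$ at $\sigma$-almost every point.
\end{prop}

\subsection{The oscillation of an inner function.}
For an arc $I$ let $\phi_I(\z)=|I|/|1-\conj{z_I}\z|$. Then $\phi_I\leq1$ on $\T$, and $\phi_I\asymp1$ on the concentric arc $3I$, which is understood to be $\T$ if $|I|\geq1/3$. For $1<q<\infty$ we define
\[
\omega_q(I)=\Big(\frac1{|I|}\int_\T\big|1-\conj{\Theta(z_I)}\Theta\big|^{q'}\phi_I^{\beta}\,dm\Big)^{1/q'},\qquad\beta=\max\{2,q'\}.
\]

\begin{prop}\label{osc}
We have
\[
\omega_q(I)^q\leq|I|\,\|k_{z_I}\|_{q'}^q\qquad\text{and}\qquad\omega_q(I)^q\lesssim\big(1-|\Theta(z_I)|\big)^{q-1}\leq1.
\]
\end{prop}

\begin{proof}
The first estimate follows from $\phi_I^\beta\leq\phi_I^{q'}$. For the second, note that $\phi_I^\beta/|I|$ is dominated by the Poisson kernel at $z_I$. An inner function maps harmonic measure at $z_I$ to harmonic measure at $c=\Theta(z_I)$. Hence
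\[
\omega_q(I)^{q'}\leq(1-|c|^2)\int_\T|1-\conj{c}w|^{q'-2}\,dm(w)\lesssim1-|c|,
\]
because $q'>1$. Finally, $q/q'=q-1$.
\end{proof}

\section{A maximal inequality}\label{SecMax}

All of our convergence results come from the following estimate.

\begin{prop}\label{maximal}
Let $1<q<p<\infty$, and let $\mu$ be a finite positive Borel measure on $\cD$ such that
\begin{equation}\label{test}
\mu(Q_I)\,\omega_q(I)^q\leq A|I|
\end{equation}
for every dyadic arc $I$. Then
\[
\|s_*f\|_{L^p(\mu)}\lesssim A^{1/p}\|f\|_p,\qquad f\in K^p_\Theta,
\]
and the Taylor series of each $f\in K^p_\Theta$ converges $\mu$-almost everywhere.
\end{prop}

\begin{proof}
Dividing $\mu$ by $A$, we may assume that $A=1$. Put
\[
Tf(z)=\sup_{n\geq0}|f_n(z)|,\qquad z\in\D.
\]
By \eqref{tail} we have $s_*f\leq2Tf$ in $\D$. In the first three steps we assume that $\mu$ is non-zero and has compact support in $\D$, and we prove that
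\begin{equation}\label{goal}
\int Tf\,d\mu\lesssim\|\mu\|^{1/p'}\|f\|_p,\qquad f\in K^p_\Theta,
\end{equation}
where $\|\mu\|$ is the total mass.

\medskip
\emph{Step 1: the layers.} Let $t_k=2^k\|\mu\|$ for $k\geq0$, and let $\mathcal F_k$ be the family of maximal dyadic arcs $I$ with $\mu(Q_I)\geq t_k|I|$. Then $\mathcal F_0=\{\T\}$, and by maximality
\begin{equation}\label{density}
t_k|I|\leq\mu(Q_I)<2t_k|I|,\qquad I\in\mathcal F_k.
\end{equation}
Each arc in $\mathcal F_{k+1}$ is contained in an arc in $\mathcal F_k$. Since $\mu$ has compact support in $\D$, the family $\mathcal F_k$ is empty for large $k$. From \eqref{test}, \eqref{density} and Proposition \ref{osc} we get
\begin{equation}\label{gain}
\omega_q(I)\lesssim\min\{1,t_k^{-1/q}\},\qquad I\in\mathcal F_k.
\end{equation}

Define $\pi_k(z)=z_I$ if $z\in Q_I$ for some $I\in\mathcal F_k$, and $\pi_k(z)=z$ otherwise. Thus $\pi_0=0$, while $\pi_k$ is the identity for large $k$. For $I\in\mathcal F_k$, let $\nu_I$ be the image of the restriction $\mu|Q_I$ under $\pi_{k+1}$. It lives on $Q_I$ and has mass $\mu(Q_I)$. Set
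\[
u_I(w)=\sup_{n\geq0}|f_n(w)-f_n(z_I)|.
\]
We write $f_n(z)-f_n(0)$ as the sum of the differences $f_n(\pi_{k+1}(z))-f_n(\pi_k(z))$. The $k$th difference vanishes unless $z\in Q_I$ for some $I\in\mathcal F_k$, and so
\begin{equation}\label{telescope}
\int Tf\,d\mu\leq\|\mu\|\,Tf(0)+\sum_{k\geq0}\sum_{I\in\mathcal F_k}\int u_I\,d\nu_I.
\end{equation}

We claim that for $I\in\mathcal F_k$ and every dyadic arc $J$,
\begin{equation}\label{carl}
\nu_I(Q_J)\leq4t_k|J|.
\end{equation}
If $J$ is strictly contained in a member of $\mathcal F_{k+1}$, then $Q_J$ does not meet the range of $\pi_{k+1}$, and the left side is zero. In all other cases $\mu(Q_J)\leq2t_{k+1}|J|$. Since $z_{J'}\in Q_J$ implies $J'\subset J$ for a dyadic arc $J'$, we have $\pi_{k+1}^{-1}(Q_J)\subset Q_J$, and \eqref{carl} follows.

\medskip
\emph{Step 2: the estimate on one arc.} Fix $s$ with $q<s<p$, and define $r$ by $1/r=1/q'+1/s$. Note that $r>1$. We will show that for $I\in\mathcal F_k$,
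\begin{equation}\label{onearc}
\int u_I\,d\nu_I\lesssim\mu(Q_I)\,\omega_q(I)\inf_IM_sf.
\end{equation}
Let $F=(1-\Theta(z_I)\conj{\Theta})f$, so that $f_n=P_+(\conj{\z}^nF)$ by \eqref{free}. Let $F_0$ be equal to $F$ on $3I$ and to zero elsewhere, and put $G=\mathcal CF_0$. For every $n$ we have $|P_+(\conj{\z}^nF_0)|\leq P[G]$ in $\D$. Moreover,
\[
\Big|\frac1{1-w\conj{\z}}-\frac1{1-z_I\conj{\z}}\Big|\lesssim\frac{\phi_I(\z)^2}{|I|},\qquad w\in Q_I,\quad\z\in\T\setminus3I.
\]
It follows that for $w\in Q_I\cap\D$,
\begin{equation}\label{split}
u_I(w)\lesssim P[G](w)+P[G](z_I)+\frac1{|I|}\int_\T|F|\phi_I^2\,dm.
\end{equation}

By H\"older's inequality, Proposition \ref{classical}(ii), \eqref{carl} and \eqref{density},
\[
\int P[G]\,d\nu_I\lesssim\mu(Q_I)^{1/r'}t_k^{1/r}\|G\|_r\leq\mu(Q_I)|I|^{-1/r}\|G\|_r.
\]
Also $P[G](z_I)\lesssim|I|^{-1/r}\|G\|_r$. Proposition \ref{classical}(i) and the choice of $r$ give
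\[
|I|^{-1/r}\|G\|_r\lesssim\Big(\frac1{|I|}\int_{3I}|F|^r\,dm\Big)^{1/r}\lesssim\omega_q(I)\inf_IM_sf.
\]
This takes care of the first two terms in \eqref{split}. For the third, observe that $\tau=q(2-\beta/q')$ equals $\min\{q,2\}$ and so exceeds $1$. Hence
\[
\frac1{|I|}\int_\T|F|\phi_I^2\,dm\leq\omega_q(I)\Big(\frac1{|I|}\int_\T|f|^q\phi_I^\tau\,dm\Big)^{1/q}\lesssim\omega_q(I)\inf_IM_qf.
\]
As $M_qf\leq M_sf$, we have proved \eqref{onearc}.

\medskip
\emph{Step 3: summation.} The arcs in $\mathcal F_k$ are disjoint, and so are the corresponding sets $Q_I$. By H\"older's inequality and \eqref{density},
\begin{align*}
\sum_{I\in\mathcal F_k}\mu(Q_I)\inf_IM_sf&\leq\|\mu\|^{1/p'}\Big(2t_k\sum_{I\in\mathcal F_k}\int_I(M_sf)^p\,dm\Big)^{1/p}\\
&\lesssim\|\mu\|^{1/p'}t_k^{1/p}\|f\|_p.
\end{align*}
Formula \eqref{free} with $c=\Theta(0)$ shows that $Tf(0)\leq\omega_q(\T)\|f\|_p$, and we have $\|\mu\|=\|\mu\|^{1/p'}t_0^{1/p}$. Combining these estimates with \eqref{gain}, \eqref{telescope} and \eqref{onearc}, we obtain
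\[
\int Tf\,d\mu\lesssim\|\mu\|^{1/p'}\|f\|_p\sum_{k\geq0}t_k^{1/p}\min\{1,t_k^{-1/q}\}.
\]
The numbers $t_k$ form a geometric progression with ratio $2$, and $q<p$. The last sum is therefore bounded independently of $\|\mu\|$, and \eqref{goal} follows.

\medskip
\emph{Step 4: conclusion.} Any restriction of $\mu$ also satisfies \eqref{test}. Applying \eqref{goal} to the restriction to the set $\{Tf>\lambda\}$, we get
\[
\lambda\,\mu(\{Tf>\lambda\})^{1/p}\lesssim\|f\|_p.
\]
Thus the sublinear operator $F\mapsto T(P_\Theta F)$ is of weak type $(p,p)$ from $m$ to $\mu$, for every $p\in(q,\infty)$. By the Marcinkiewicz interpolation theorem it is of strong type in the same range. This proves the maximal inequality for measures with compact support in $\D$.

For a general $\mu$, let $\mu_\rho$ be its image under $z\mapsto\rho z$, where $0<\rho<1$. Then $\mu_\rho(Q_I)\leq\mu(Q_I)$, so $\mu_\rho$ satisfies \eqref{test}, and
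\[
\int\sup_N|s_Nf(\rho z)|^p\,d\mu(z)\lesssim\|f\|_p^p.
\]
Each $s_Nf$ is a polynomial, so Fatou's lemma gives the maximal inequality for $\mu$ as $\rho\to1$.

Finally, $s_Nf-s_{n-1}f=z^ns_{N-n}f_n$ for $N\geq n\geq1$. Hence
\[
\limsup_{N,N'\to\infty}|s_Nf-s_{N'}f|\leq2s_*f_n
\]
on $\cD$, for every $n$. Since $\|s_*f_n\|_{L^p(\mu)}\lesssim\|f_n\|_p\to0$, the left side vanishes $\mu$-almost everywhere.
\end{proof}

\section{Partial sums on Ahlfors regular sets}\label{SecReg}

In this section $\sigma$ is Ahlfors regular of dimension $d\in(0,1)$, with support $E$. The functions $H$ and $\Theta$ are given by \eqref{herglotz}, and constants may depend on $\sigma$. Let $\delta(z)$ be the distance from $z$ to $E$.

We will use two standard consequences of \eqref{regular}. First, for $0<t\leq r$, a $t$-separated subset of $E\cap B(\z,r)$ has $\lesssim(r/t)^d$ points. We call this the \emph{counting bound}. It shows in particular that $m(E)=0$. Second, summation over dyadic annuli gives
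\begin{equation}\label{potential}
\int_{|\z-z|\geq t}\frac{d\sigma(\z)}{|\z-z|^j}\lesssim t^{d-j},\qquad z\in\mathbb C,\quad t>0,\quad j=1,2,3.
\end{equation}

We begin with the upper bound.

\begin{prop}\label{upper}
For $f\in K_\Theta$ we have
\[
\int_E\sup_{N\geq0}\frac{|s_Nf|^2}{\log(N+2)}\,d\sigma\lesssim\|f\|_2^2.
\]
\end{prop}

\begin{proof}
Let $\z\in E$, $0<r\leq1$ and $z=(1-r)\z$. On $\T$ we have $|1-\Theta|^2=2\Re(1-\Theta)$, and so
\[
P[|1-\Theta|^2](z)=\Re\frac4{H(z)+1}\leq\frac4{\Re H(z)}\lesssim r^{1-d}.
\]
Consequently $\int_{B(\z,r)}|1-\Theta|^2\,dm\lesssim r^{2-d}$, and this is trivially true for $r>1$ as well. For $0<t\leq r$, the part of $B(\z,r)$ where $t/2<\delta\leq t$ can be covered by $\lesssim(r/t)^d$ disks of radius $2t$ centered on $E$. The integral of $|1-\Theta|^2\delta^{d-1}$ over that part is thus $\lesssim(r/t)^dt$. Summing over $t=2^{-j}r$, $j\geq0$, we find that
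\begin{equation}\label{weight}
\int_{B(\z,r)}|1-\Theta|^2\delta^{d-1}\,dm\lesssim r,\qquad\z\in E,\quad r>0.
\end{equation}

By \eqref{free} with $c=1$ and the usual bound for the Dirichlet kernel,
\[
|s_Nf(\z)|\leq2\int_\T|1-\Theta(x)|\,|f(x)|\min\Big\{N+1,\frac1{|x-\z|}\Big\}\,dm(x).
\]
The Cauchy--Schwarz inequality and \eqref{weight} now give
\[
|s_Nf(\z)|^2\lesssim\log(N+2)\int_\T\frac{|f(x)|^2\delta(x)^{1-d}}{|x-\z|}\,dm(x),\qquad\z\in E.
\]
The last integral does not depend on $N$. By \eqref{potential} with $t=\delta(x)$ and $j=1$, its integral against $d\sigma(\z)$ is $\lesssim\|f\|_2^2$.
\end{proof}

For the lower bound we need to locate some zeros of $\Theta$. By a \emph{gap} we mean a component of $\T\setminus E$.

\begin{prop}\label{zeros}
There is $c_0>0$ such that for every $\z\in E$ and $0<r\leq1$, the disk $B(\z,r)$ contains a gap $J$ with $c_0r\leq|J|\leq r$. For every sufficiently short gap $J$ there are a point $x_J\in J$ and a zero $a_J\in\D$ of $\Theta$ such that
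\[
\delta(x_J)\asymp|J|,\qquad|a_J-x_J|\lesssim|J|^{2-d}.
\]
\end{prop}

\begin{proof}
By \eqref{regular} there is a point $\z'\in E$ with $r\lesssim|\z-\z'|<r/2$. Divide the shorter arc between $\z$ and $\z'$ into $n$ equal parts. By the counting bound, $\lesssim n^d$ of them meet $E$. For a fixed large $n$ one of them misses $E$, and the gap containing it has the required properties.

Now let $J$ be a short gap and $\ell=|J|$. The function $H$ is analytic off $E$, and on $J$ it is given by
\[
H(e^{it})=i\int\cot\Big(\frac{t-\theta}2\Big)\,d\sigma(e^{i\theta}).
\]
Consider the point of $J$ at distance $\epsilon\ell$ from its initial endpoint, where $\epsilon$ is small. By \eqref{regular}, the positive part of the integrand contributes $\gtrsim(\epsilon\ell)^{d-1}$. The negative part comes from points beyond the other endpoint, and by \eqref{potential} it contributes $\lesssim\ell^{d-1}$ in modulus. So for a fixed small $\epsilon$ the integral is positive at this point. By symmetry it is negative at the corresponding point near the other endpoint. Hence $H(x_J)=0$ for some $x_J\in J$ with $\delta(x_J)\asymp\ell$.

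From \eqref{regular} and \eqref{potential} we get
\[
|H'(x_J)|=2\int\frac{d\sigma(\z)}{|\z-x_J|^2}\asymp\ell^{d-2},
\]
and $|H''|\lesssim\ell^{d-3}$ in $B(x_J,\delta(x_J)/2)$. Let $R=2/|H'(x_J)|\asymp\ell^{2-d}$. If $\ell$ is small, then $R<\delta(x_J)/2$, and on the circle $|z-x_J|=R$ we have
\[
|H(z)-H'(x_J)(z-x_J)|\leq C\ell^{1-d}<1\leq|H'(x_J)(z-x_J)-1|.
\]
By Rouch\'e's theorem, $H(a_J)=1$ for some $a_J\in B(x_J,R)$. The real part of $H$ is positive only in $\D$, so $a_J\in\D$ and $\Theta(a_J)=0$.
\end{proof}

The zero $a_J$ is much closer to $\T$ than to $E$. As a result, its contribution to $s_nf$ at a point of $E$ rotates many times before it decays, and zeros of many different scales can be made to act together.

\begin{prop}\label{large}
There is $c>0$ with the following property. For every $\eta>0$ there is $A>0$ such that, for arbitrarily large $N$, one can find $g\in C(E)$ with $\|g\|_\infty\leq A$ and
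\[
\sigma\Big(\Big\{\max_{n\leq N}|s_nVg|\leq c\sqrt{\log N}\Big\}\Big)<\eta.
\]
\end{prop}

\begin{proof}
\emph{Step 1: a random function.} For a short gap $J$ put
\[
e_J(z)=\frac{|J|}{1-\conj{a_J}z}.
\]
This function belongs to $\A\cap K_\Theta$, and $s_{n-1}e_J(z)=e_J(z)\big(1-(\conj{a_J}z)^n\big)$ for $n\geq1$.

Let $r$ be small and $\z\in E$, and let $J\subset B(\z,r)$ be a gap with $c_0r\leq|J|\leq r$. Proposition \ref{zeros} shows that, for some constant $c_1>0$,
\begin{equation}\label{angle}
|e_J(\z)|\asymp1,\qquad c_1r\leq|\arg(\conj{a_J}\z)|\leq2r.
\end{equation}
Fix $0<\rho<\min\{c_0,c_1/200\}$, and let $\mathcal G_k$ be the family of gaps with $c_0\rho^k\leq|J|\leq\rho^k$. These families are finite and pairwise disjoint. If $k$ is large, $J\in\mathcal G_k$ and $\z\in E$, then $|\z-a_J|\gtrsim\rho^k+\operatorname{dist}(\z,J)$. By the counting bound, $\lesssim2^{jd}$ members of $\mathcal G_k$ lie within distance $2^j\rho^k$ of $\z$. Therefore
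\begin{equation}\label{variance}
\sum_{J\in\mathcal G_k}|e_J(\z)|^2\lesssim\sum_{j\geq0}2^{j(d-2)}\lesssim1,\qquad\z\in E.
\end{equation}

Fix an integer $\kappa$ with $\kappa(1-d)>1$, and let $L$ be a large integer. In the rest of the proof, $k$ runs over the $L$ integers with $\kappa L<k\leq(\kappa+1)L$. Put
\[
N=\big\lceil8c_1^{-1}\rho^{-(\kappa+1)L}\big\rceil,
\]
so that $\log N\asymp L$. For $J\in\mathcal G_k$ we have $N(1-|a_J|)\lesssim\rho^{(\kappa(1-d)-1)L}$. Hence, if $L$ is large,
\begin{equation}\label{nodecay}
|a_J|^N\geq1/2.
\end{equation}
Let $\xi_J$ be independent standard real Gaussian variables, and define
\[
f=\frac1{\sqrt L}\sum_k\sum_{J\in\mathcal G_k}\xi_Je_J.
\]
By \eqref{variance}, we have $\E|f(\z)|^4\lesssim1$ for $\z\in E$.

\medskip
\emph{Step 2: aligning the phases.} Fix $\z\in E$. For each $k$ choose $J_k\in\mathcal G_k$ contained in $B(\z,\rho^k)$, and write
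\[
\lambda_k=\conj{a_{J_k}}\z=|\lambda_k|e^{i\theta_k},\qquad b_k=\xi_{J_k}e_{J_k}(\z).
\]
By \eqref{angle} and the choice of $\rho$, we have $|\theta_{k+1}|\leq|\theta_k|/100$, and $|\theta_k|\leq1/10$ when $L$ is large. Almost surely no $b_k$ vanishes. We claim that there is then an integer $1\leq n\leq N$ such that
\begin{equation}\label{align}
|\arg(b_ke^{in\theta_k})|\leq1/2\qquad\text{for all }k.
\end{equation}
We take $n=\sum_kn_k$, where the integers $1\leq n_k\leq7/|\theta_k|$ are chosen in order of decreasing $k$. Given $n_j$ for $j>k$, we can choose $n_k$ so that the argument of $b_k\exp(i\theta_k\sum_{j\geq k}n_j)$ is at most $|\theta_k|$ in modulus. The terms $n_j$ with $j<k$ change this argument by at most $7\sum_{j<k}|\theta_k/\theta_j|\leq7/99$. This gives \eqref{align}, and $n\leq8/\min_k|\theta_k|\leq N$.

The contribution of the gaps $J_k$ to $s_{n-1}f(\z)$ is
\[
Z_n=\frac1{\sqrt L}\sum_kb_k(1-\lambda_k^n).
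\]
By \eqref{nodecay} and \eqref{align},
\[
\max_{1\leq n\leq N}|Z_n|\geq\frac1{\sqrt L}\Big(\frac13\sum_k|b_k|-\Big|\sum_kb_k\Big|\Big).
\]
The variables $b_k$ are independent and centered, with $\E|b_k|\asymp\E|b_k|^2\asymp1$. By Chebyshev's inequality there is $c_2>0$ such that the event $\max_n|Z_n|\leq2c_2\sqrt L$ has probability $\lesssim1/L$.

The contribution of the other gaps is independent of $(Z_n)_{n=1}^N$. Anderson's inequality \cite{anderson} states that $\mathbb P(Z+u\in W)\leq\mathbb P(Z\in W)$ for a centered Gaussian vector $Z$, a fixed vector $u$ and a symmetric convex set $W$. We condition on the other gaps and apply it with $W$ a polydisk in $\mathbb C^N$. It follows that the event $\max_{n\leq N}|s_nf(\z)|\leq2c_2\sqrt L$ has probability $\lesssim1/L$, uniformly in $\z\in E$. By Fubini's theorem,
\begin{equation}\label{random}
\E\,\sigma\Big(\Big\{\max_{n\leq N}|s_nf|\leq2c_2\sqrt L\Big\}\Big)\lesssim\frac1L.
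\end{equation}

\medskip
\emph{Step 3: truncation.} Define continuous functions on $E$ by $g=Af/\max\{A,|f|\}$ and $h=f-g$. Then $\|g\|_\infty\leq A$, and $f=Vg+Vh$ by Proposition \ref{clarkop}. Since $|h|\leq|f|^2/A$, we have $\E\|Vh\|_2^2\lesssim A^{-2}$. Proposition \ref{upper} and the relation $\log N\asymp L$ give
\[
\E\,\sigma\Big(\Big\{\max_{n\leq N}|s_nVh|>c_2\sqrt L\Big\}\Big)\lesssim A^{-2}.
\]
Together with \eqref{random}, this shows that for some choice of the numbers $\xi_J$,
\[
\sigma\Big(\Big\{\max_{n\leq N}|s_nVg|\leq c_2\sqrt L\Big\}\Big)\lesssim L^{-1}+A^{-2}.
\]
It remains to choose $A$ large in terms of $\eta$, and to let $L$ be any sufficiently large integer.
\end{proof}

\section{Proof of the main results}\label{SecProof}

\subsection{Convergence.}
After Proposition \ref{maximal}, what remains is to see that the tests are necessary for the embedding.

\begin{proof}[Proof of Theorem \ref{main}]
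For $f\in\A$, Abel summation gives $|f|\leq s_*f$ on $\cD$. Thus (i) implies (ii).

Suppose that $\mu$ is a Carleson measure for $K^p_\Theta$, for one fixed $p\in(1,\infty)$. Constants may now depend on $\mu$. Given $f\in\A\cap K_\Theta$ and an arc $I$, the function
\[
g=\frac{f-f(z_I)}{z-z_I}=P_+\Big(\frac f{\z-z_I}\Big)
\]
belongs to $\A\cap K_\Theta$, and $\|g\|_p\lesssim\|f\|_p/|I|$. For $z\in Q_I$ we have $|f(z_I)|\lesssim|f(z)|+|I||g(z)|$. Taking norms in $L^p(\mu|Q_I)$, we obtain
\begin{equation}\label{eval}
\mu(Q_I)|f(z_I)|^p\lesssim\|f\|_p^p.
\end{equation}
By Aleksandrov's density theorem, \eqref{eval} holds for all $f\in K^p_\Theta$. We apply it to $f=P_\Theta F$ and take the supremum over the unit ball of $L^p(\T)$. In view of \eqref{proj}, the result is
\begin{equation}\label{kerneltest}
\mu(Q_I)\|k_{z_I}\|_{p'}^p\lesssim1.
\end{equation}
If $p\geq2$, we also apply \eqref{eval} to $f=k_{z_I}$. With $\epsilon=1-|\Theta(z_I)|$, we have $f(z_I)=\|f\|_2^2\asymp\epsilon/|I|$ and $\|f\|_p^p\leq\|f\|_\infty^{p-2}\|f\|_2^2\lesssim\epsilon|I|^{1-p}$. Hence $\mu(Q_I)\epsilon^{p-1}\lesssim|I|$. We have shown that (ii) implies (iii), and that it implies (iv) when $q\geq2$.

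Conversely, assume (iii) or (iv), and let $q<q_1<p<\infty$. By Proposition \ref{osc}, condition \eqref{test} holds with the exponent $q_1$. Proposition \ref{maximal} then gives (i), and also the convergence $\mu$-almost everywhere.

Finally, let $q>1$ and let $\mu$ be a Carleson measure for $K^q_\Theta$. Then \eqref{kerneltest} holds with $p=q$. Hence \eqref{test} holds, and (i) follows from Proposition \ref{maximal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{clarkcor}]
Formula \eqref{clarkdef} with $z=z_I$ shows that
\[
\sigma_\alpha(I)\big(1-|\Theta(z_I)|\big)\leq C|I|,
\]
where $C$ is an absolute constant. By Proposition \ref{osc}, $\sigma_\alpha$ satisfies \eqref{test} with $q=2$ and an absolute constant $A$. Now apply Proposition \ref{maximal}.
\end{proof}

\subsection{Divergence.}
The functions of Proposition \ref{large} are combined by a category argument of a familiar kind.

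\begin{proof}[Proof of Theorem \ref{diverge}]
For $f\in K_\Theta$, the function $\limsup_N|s_Nf|/\sqrt{\log N}$ on $\T$ does not change if $f$ is replaced by $f_n$. By Proposition \ref{upper}, its norm in $L^2(\sigma)$ is $\lesssim\|f_n\|_2$, which tends to zero. This proves (i).

For (ii), we may assume that $w_N$ is non-decreasing, after replacing it by $\max_{n\leq N}w_n$. For $g\in C(E)$ let $Ug=\sup_N|s_NVg|/w_N$. Fix $\eta>0$ and $R>0$, and consider the set
\[
X_{\eta,R}=\big\{g\in C(E):\ \sigma(\{Ug\leq R\})\geq\eta\big\}.
\]
It is closed. Indeed, suppose that $g_j\in X_{\eta,R}$ and $g_j\to g$. The points at which $Ug_j\leq R$ for infinitely many $j$ form a set of measure at least $\eta$. On that set $Ug\leq R$, because $s_NVg_j\to s_NVg$ uniformly for each $N$.

We show that $X_{\eta,R}$ has empty interior. Let $g\in C(E)$ and $\epsilon>0$, and fix an integer $n>2/\eta$. Since $w_N=o(\sqrt{\log N})$, a small multiple of a function from Proposition \ref{large}, with $N$ large, gives $h\in C(E)$ such that
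\[
\|h\|_\infty<\epsilon/n,\qquad\sigma(\{Uh\leq2R\})<\eta/2.
\]
By sublinearity, the sets $\{U(g+jh)\leq R\}$, $1\leq j\leq n$, are pairwise disjoint outside $\{Uh\leq2R\}$. So one of them has measure less than $1/n+\eta/2<\eta$. The corresponding function $g+jh$ is within $\epsilon$ of $g$ and lies outside $X_{\eta,R}$.

By Baire's theorem there exists $g\in C(E)$ which belongs to none of the sets $X_{1/j,j}$, $j\geq1$. Then $Ug=\infty$ at $\sigma$-almost every point. By Proposition \ref{clarkop}, the function $f=Vg$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dimcor}]
Suppose that the Borel set in question has dimension greater than some $s>\max\{0,1-\gamma(p-1)\}$. Then, for some constant $C$, so does its subset on which $1-|\Theta(r\z)|\leq C(1-r)^\gamma$ for all $0\leq r<1$. By Frostman's lemma, a compact part of that subset carries a non-zero measure $\mu$ with $\mu(I)\leq|I|^s$ for all arcs $I$. If $\mu(I)>0$, then the Schwarz--Pick lemma gives $1-|\Theta(z_I)|\lesssim|I|^\gamma$. Choose $q\in(1,p)$ with $s+\gamma(q-1)\geq1$. By Proposition \ref{osc}, $\mu$ satisfies \eqref{test}. So the Taylor series of $f$ converges $\mu$-almost everywhere, which is a contradiction.

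For the sharpness, take $\sigma$ Ahlfors regular of dimension $d=1-\gamma$, for instance a self-similar Cantor measure. At every $\z\in E$ we have
\[
1-|\Theta(r\z)|\leq|1-\Theta(r\z)|\leq\frac2{\Re H(r\z)}\lesssim(1-r)^\gamma.
\]
By Theorem \ref{diverge}, the Taylor series of some $f\in K_\Theta$ diverges on a subset of $E$ of full $\sigma$-measure. By \eqref{regular}, such a set has dimension $d$.
\end{proof}

\end{document}
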